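\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Autgr}{Aut_{gr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
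\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Hopf Invariants of Two-Dimensional AS Regular Algebras]{Invariant Rings of Arbitrary Hopf Actions on Two-Dimensional Artin-Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J17, 16E65, 16G50, 16T05, 16W22.}

\begin{document}

\begin{abstract}
We determine all rings which occur as the invariants of a graded action or coaction of a Hopf algebra on a two-dimensional Artin-Schelter regular algebra. The Hopf algebra is only required to have a bijective antipode, so it may be non-semisimple or infinite dimensional. We show that the invariant ring is $\Bbbk$, or $\Bbbk[x]$, or the invariant ring of a finite group acting on a (possibly different) two-dimensional regular algebra. In particular, it is always noetherian and is always a factor of an AS regular algebra. We classify these rings up to isomorphism and locate them among the two-dimensional graded domains of finite Cohen-Macaulay type. Unlike in the commutative case, there are infinite families of such domains which are not invariant rings of any Hopf action on a two-dimensional regular algebra.
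\end{abstract}
\maketitle

\section{Introduction}
\noindent We work over an algebraically closed field $\Bbbk$ of characteristic $0$. Quotient surface singularities have the following intrinsic description, which is the graded form of results of Herzog, Auslander and Esnault \cite{herzog,auslander,esnault}:

\begin{thm} \label{classical}
Let $R$ be a commutative connected graded Cohen-Macaulay domain of dimension $2$. Then $R$ has finite Cohen-Macaulay type if and only if $R \cong \Bbbk[u,v]^G$ for a finite group $G$.
\end{thm}

In noncommutative invariant theory, $\Bbbk[u,v]$ is replaced by a two-dimensional Artin-Schelter (AS) regular algebra $A$ and $G$ is replaced by a Hopf algebra $H$. A basic problem is to find out which rings $A^H$ arise. The usual approach is to classify a family of actions and then compute their invariants, and the following cases have been treated in this way:
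\begin{itemize}
\item Finite dimensional Hopf algebras acting with trivial homological determinant, by Chan, Kirkman, Walton and Zhang \cite{ckwz,ckwzI};
\item Finite dimensional Hopf algebras acting on algebras which are not PI and are generated in degree one, where only groups occur, \cite[Theorem 5.10]{cwz};
\item Small finite groups, by Crawford \cite{crawford};
\item Coactions of finite groups, again by Crawford \cite{crawford2}.
\end{itemize}
The problem for general finite dimensional $H$ was raised in \cite[Section 8]{ckwz}. In this paper we determine the invariant rings for all Hopf algebras with bijective antipode, without classifying the actions. Our main result is that, in dimension $2$, Hopf algebras produce no singularities beyond those produced by finite groups:

\begin{thm}[Theorem \ref{hopfthm}, Theorem \ref{realise}] \label{intromain}
Let $H$ be a Hopf algebra with bijective antipode which acts or coacts on a two-dimensional AS regular algebra $A$, preserving the grading. Then $A^H$ is isomorphic to $\Bbbk$, to $\Bbbk[x]$, or to $B^G$ for some two-dimensional AS regular algebra $B$ and some finite group $G \leqslant \Autgr(B)$. In the last case, $A$ is a finitely generated $A^H$-module on both sides.
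\end{thm}

The rings $B^G$ can be listed. They are twisted section rings $R(D,\sigma)$, where $D$ is a $\QQ$-divisor on $\PP^1$ and $\sigma$ is an automorphism of $\PP^1$. The pairs $(D,\sigma)$ which we call \emph{log terminal} (Definition \ref{pairdef}) assign a weight greater than $1$ to at most three points, and $\sigma$ permutes these points. We divide such pairs into three types:

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
Type & Weights & Conditions \\ \hline
I & $(p,q)$, $(2,2,n)$, $(2,3,3)$, & $\sigma$ fixes every weighted point. \\
 & $(2,3,4)$, $(2,3,5)$ & \\ \hline
II & $(2,2,n)$ with $n \geqslant 1$ odd & $\sigma$ swaps the two points of weight $2$, \\
 & & and $D$ is integral at exactly one of them. \\ \hline
III & $(p,p)$, $(2,2,n)$, $(2,3,3)$ & $\sigma$ moves a weighted point, and the pair \\
 & & is not of type II.
\end{tabular}
\end{center}

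\begin{thm}[Proposition \ref{isoprop}, Theorems \ref{hopfthm}, \ref{realise} and \ref{cmthm}] \label{introclass}
Let $R$ be a connected graded domain. The following are equivalent:
\begin{enumerate}
\item $R$ is AS Cohen-Macaulay of dimension $2$ and has finite Cohen-Macaulay type;
\item $R \cong R(D,\sigma)$ for a log terminal pair $(D,\sigma)$;
\item $R$ is a graded subalgebra and bimodule direct summand of a two-dimensional AS regular algebra which is finitely generated over $R$ on both sides.
\end{enumerate}
The pair $(D,\sigma)$ is unique up to conjugacy and linear equivalence. Such a ring is the invariant ring of a Hopf (co)action on a two-dimensional AS regular algebra if and only if $(D,\sigma)$ has type \emph{I} or \emph{II}.
\end{thm}

The rings of type I are Zhang twists of commutative quotient singularities. The rings of type II are Crawford's noncommutative invariant rings $\Bbbk_{-1}[u,v]^{G_{n,k}}$ with $n$ and $k$ odd (Remark \ref{crawfordrem}). The rings of type III show that Theorem \ref{classical} fails for noncommutative rings even when all Hopf algebras are allowed; Example \ref{typeIIIex} is a small instance.

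Crawford records the expectation that invariant rings of Hopf actions on AS regular algebras are factors of AS regular algebras. He verified this for two of his three families of small groups, and for Hopf actions it was known in the semisimple case with trivial homological determinant \cite[Theorem 0.5]{ckwzI}. We settle the two-dimensional case:

\begin{cor}[Corollary \ref{factorcor}]
In the setting of Theorem \ref{intromain}, $A^H$ is a factor of a noetherian AS regular algebra.
\end{cor}

We have not been able to decide this question in dimension $3$ or more. Our arguments use unique factorisation of binary forms and give no information there.

The proof of Theorem \ref{intromain} adapts Klein's method of ground forms. We show that the semi-invariants of any coaction are closed under greatest common divisors, and that the minimal ones behave like the orbits of a finite group on $\PP^1$. For commutative algebras, there are earlier results comparing finite dimensional Hopf algebras with groups, due to Skryabin \cite{skryabin} and Etingof--Walton \cite{ew}; we do not need them. The rings $R(D,\sigma)$ are twisted versions of those of Pinkham and Demazure \cite{pinkham,demazure}, of the kind studied by Artin and Stafford \cite{as}. The implication (1) $\Rightarrow$ (2) in Theorem \ref{introclass} rests on work of J{\o}rgensen \cite{jorgensen}, Ueyama \cite{ueyama} and Reiten--Van den Bergh \cite{rvdb}. For algebras finite over their centres, it overlaps with the classification of orders of finite representation type in \cite{artin,rvdbmem}. The implication (3) $\Rightarrow$ (1) is Herzog's argument, which was extended to semisimple Hopf actions in \cite{ckwzII}.

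\medskip
\noindent \textbf{Organisation of the paper.} Section \ref{prelim} introduces the rings $R(D,\sigma)$ and determines when two of them are isomorphic. Semi-invariants are studied in Section \ref{semisec}, and are used in Section \ref{hopfsec} to compute $A^H$. Section \ref{realsec} constructs the regular algebras and finite groups attached to a log terminal pair. Section \ref{cmsec} treats finite Cohen-Macaulay type and gives the corollary above.

\section{Preliminaries} \label{prelim}

\subsection{Conventions}
We write $|a|$ for the degree of a homogeneous element $a$, and $M[i]$ for the shift of a graded module, so that $M[i]_n = M_{i+n}$. Algebras need not be generated in degree one. We identify two graded algebras if they become isomorphic after rescaling the gradings. A connected graded domain $R \neq \Bbbk$ can therefore be assumed to satisfy $R_n \neq 0$ for $n \gg 0$. Finite GK dimension is part of the definition of AS regularity.

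All Hopf algebras have bijective antipode, denoted by $\kappa$. A \emph{coaction} of $H$ on $A$ is a right comodule algebra structure $a \mapsto \sum a_{(0)} \otimes a_{(1)}$ for which every $A_n$ is a subcomodule, and $A^H$ denotes its ring of coinvariants. Since each $A_n$ is finite dimensional, a graded action of $H$ gives a coaction of the finite dual $H^\circ$ with the same invariants. It therefore suffices to study coactions.

\subsection{Two-Dimensional AS Regular Algebras}
Let $S = \Bbbk[u,v]$, where $|u| = d_1$ and $|v| = d_2$ are coprime positive integers, and let $\phi \in \Autgr(S)$. The \emph{Zhang twist} $S^\phi$ is the graded vector space $S$ with the product
\begin{align} \label{twist}
a * b = a \, \phi^{|a|}(b).
\end{align}
It is AS regular of dimension $2$ by \cite{zhang}. Conversely, a two-dimensional AS regular algebra has two generators and one relation, which can be taken to be $vu = quv$ or $vu = uv + u^{n+1}$ \cite{stephenson}. These algebras are obtained from a diagonal $\phi$, and from $\phi(u) = u$, $\phi(v) = v - u^n$, respectively. So we can always write $A = S^\phi$. \emph{Juxtaposition, fractions and divisibility will refer to the commutative product of $S$}, and the product of $A$ will be written as $*$.

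Let $Q_n$ be the space of homogeneous rational functions in $u,v$ of degree $n$. Formula \eqref{twist} makes $Q = \bigoplus_n Q_n$ into a graded division ring containing $A$. We write $s^{*n}$ for powers in $Q$. The degree zero part of $Q$ is the field $L = \Bbbk(w)$, where $w = u^{d_2}/v^{d_1}$, and we let $Y = \PP^1$ be the corresponding curve. Define the divisor of a nonzero homogeneous element of $Q$ by additivity from
\begin{align*}
\dv u = \tfrac{1}{d_2}[0], \qquad \dv v = \tfrac{1}{d_1}[\infty], \qquad \dv (u^{d_2} - c v^{d_1}) = [c] \quad (c \in \Bbbk^\times).
\end{align*}
This agrees with the usual divisor on $L$, and an element lies in $S$ if and only if its divisor is effective.

\subsection{Twisted Section Rings}
Let $X = \PP^1$ have function field $K$. An automorphism $\sigma$ of $K$ acts on points and divisors so that $\dv \sigma(z) = \sigma(\dv z)$. For a $\QQ$-divisor $D = \sum_x D(x)[x]$, put $D_n = D + \sigma D + \dots + \sigma^{n-1} D$, so that $D_{i+j} = D_i + \sigma^i D_j$.

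\begin{defn} \label{pairdef}
We call $(D,\sigma)$ a \emph{pair} if $\deg D > 0$ and every point $x$ with $D(x) \notin \ZZ$ has finite $\sigma$-orbit. Its \emph{twisted section ring} is
\begin{align*}
R(D,\sigma) = \bigoplus_{n \geqslant 0} H^0(X, \lfloor D_n \rfloor) \, t^n \subseteq K[t^{\pm 1};\sigma], \qquad \text{where } tz = \sigma(z) t.
\end{align*}
The pair is \emph{reduced} if, for each $x \in X$, the set $\{ D_n(x) + \ZZ \mid n \geqslant 0 \}$ is a subgroup of $\QQ/\ZZ$. The order $p_x$ of this subgroup is the \emph{weight} of $x$, and $x$ is \emph{weighted} if $p_x > 1$. A reduced pair is \emph{log terminal} if
\begin{align} \label{lt}
\sum_{x \in X} \Big( 1 - \frac{1}{p_x} \Big) < 2.
\end{align}
For $\alpha \in \operatorname{Aut} K$ and $z \in K^\times$, the pairs $(D,\sigma)$ and $(\alpha D + \dv z, \alpha \sigma \alpha^{-1})$ are \emph{equivalent}.
\end{defn}

For any pair, $D_n$ is integral whenever $n$ is sufficiently divisible, and $\deg \lfloor D_n \rfloor \to \infty$. It follows that $R(D,\sigma)$ has graded quotient ring $K[t^{\pm 1};\sigma]$. For a reduced pair, the identity $D_{n+1}(\sigma x) = D(\sigma x) + D_n(x)$ shows that $p_{\sigma x} = p_x$. The solutions of \eqref{lt} are the weights in the first row of the table in the introduction, where points of weight $1$ may be omitted. Hence every log terminal pair has exactly one of the types I, II, III, and equivalent pairs have the same type.

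\begin{prop} \label{isoprop}
Two reduced pairs have isomorphic twisted section rings if and only if they are equivalent.
\end{prop}
\begin{proof}
The graded isomorphisms $K[t^{\pm 1};\sigma] \to K[t^{\pm 1};\sigma']$ are given by an automorphism $\alpha$ of $K$ with $\sigma' = \alpha \sigma \alpha^{-1}$, together with $t \mapsto z^{-1}t$ for some $z \in K^\times$. This map carries $R(D,\sigma)$ onto $R(\alpha D + \dv z, \sigma')$. It therefore suffices to prove that if $(D,\sigma)$ and $(D',\sigma)$ are reduced and define the same subring, then $D = D'$.

We have $\lfloor D_n \rfloor = \lfloor D'_n \rfloor$ for $n \gg 0$, since these divisors have the same sections and no base points. Choose a large $N$ for which $D_N$ and $D'_N$ are integral, and hence equal. Since $D_{n+N} = D_n + \sigma^n D_N$, we get $\lfloor D_n \rfloor = \lfloor D'_n \rfloor$ for all $n \geqslant 0$.

Fix $x$, and let $r_n$ and $r'_n$ be the fractional parts of $D_n(x)$ and $D'_n(x)$. For $i \leqslant j$, the integer
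\begin{align*}
\lfloor (\sigma^i D_{j-i})(x) \rfloor - \lfloor D_j(x) \rfloor + \lfloor D_i(x) \rfloor
\end{align*}
is $0$ if $r_j \geqslant r_i$ and is $-1$ otherwise. It is unchanged when $D$ is replaced by $D'$. Both sequences have period $N$, so for all $i$ and $j$ we have $r_j \geqslant r_i$ if and only if $r'_j \geqslant r'_i$. The set of values of each sequence has the form $\{0, \frac{1}{p}, \dots, \frac{p-1}{p}\}$, so the two sequences coincide. Taking $n = 1$ gives $D(x) = D'(x)$.
\end{proof}

We will recognise twisted section rings inside $A$ by means of the next lemma.

\begin{lem} \label{embedlem}
Let $A = S^\phi$, let $\Bbbk \subsetneq K \subseteq L$ be a subfield, and let $\pi : Y \to X \cong \PP^1$ be the corresponding map. Suppose that $m \geqslant 1$, that $\phi^m$ restricts to an automorphism $\sigma$ of $K$, and that $0 \neq s \in Q_m$ satisfies $\dv s = \pi^* D$ for a pair $(D,\sigma)$. Then
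\begin{align*}
R = A \cap \bigoplus_{n \geqslant 0} K s^{*n}
\end{align*}
is isomorphic to $R(D,\sigma)$, and $A$ is a finitely generated $R$-module on both sides.
\end{lem}
\begin{proof}
For $z \in K^\times$ we have $s * z = \sigma(z) * s$ and $\dv(z s^{*n}) = \pi^*(\dv z + D_n)$. This gives the isomorphism. Choose $n \geqslant 1$ with $D_n$ integral. Two sections of $D_n$ with no common zero give coprime polynomials $f,g \in R$ of degree $mn$. The right ideal $f * A + g * A = fS + gS$ has finite codimension. So does the left ideal $A * f + A * g$, because its component of degree $j + mn$ is $\phi^j(S_j f + S_j g)$. Now apply the graded Nakayama lemma.
\end{proof}

\section{Semi-Invariants} \label{semisec}
\noindent In this section and the next, $H$ is a Hopf algebra coacting on $A = S^\phi$. A \emph{semi-invariant} is a nonzero homogeneous $f \in A$ which spans a subcomodule. The coaction sends it to $f \otimes \chi(f)$ for a grouplike element $\chi(f)$, called its \emph{character}. Let $\Sigma$ be the set of semi-invariants. It is closed under $*$, and $\chi(f * g) = \chi(f)\chi(g)$.

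\subsection{Unique Factorisation}
The coaction need not respect the commutative product of $S$, nor commute with $\phi$. We show that $\Sigma$ is nevertheless compatible with both.

\begin{lem} \label{cancel}
Let $U \subseteq A_n$ be a nonzero subcomodule and let $c \in A$ be nonzero and homogeneous. If $c * U$ or $U * c$ is a subcomodule, then $c \in \Sigma$.
\end{lem}
\begin{proof}
For $a \in U$, the comodule algebra axioms give
\begin{align*}
\sum c_{(0)} * a \otimes c_{(1)} &= \sum (c * a_{(0)})_{(0)} \otimes (c * a_{(0)})_{(1)} \, \kappa(a_{(1)}), \\
\sum a * c_{(0)} \otimes c_{(1)} &= \sum (a_{(0)} * c)_{(0)} \otimes \kappa^{-1}(a_{(1)}) \, (a_{(0)} * c)_{(1)}.
\end{align*}
Let $c'$ lie in the subcomodule generated by $c$. If $c * U$ is a subcomodule, then the first identity gives $c' * U \subseteq c * U$. If $U * c$ is a subcomodule, then the second gives $U * c' \subseteq U * c$. Thus multiplication by $c'/c$ preserves $\phi^{|c|}(U)$ in the first case, and $\phi^{-n}(U)$ in the second. It therefore has an eigenvector in the domain $S$, and so $c'/c \in \Bbbk$.
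\end{proof}

\begin{prop} \label{closure}
Let $f$ and $g$ be nonzero homogeneous polynomials, with $f \in \Sigma$.
\begin{enumerate}
\item $\phi(\Sigma) = \Sigma$.
\item $fg \in \Sigma$ if and only if $g \in \Sigma$.
\item If $g \in \Sigma$, then $\gcd(f,g) \in \Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{twist}, for every $n$ we have
\begin{align*}
A_n * f = S_n \, \phi^n(f) = \phi^n(f) * A_n \qquad \text{and} \qquad f * A_n = f S_n = A_n * \phi^{-n}(f).
\end{align*}
These spaces are subcomodules. By Lemma \ref{cancel}, $\phi^{n}(\Sigma) = \Sigma$ whenever $A_n \neq 0$. This applies to two consecutive values of $n$.

(2) We have $fg = f * \phi^{-|f|}(g)$. By Lemma \ref{cancel} with $U = \Bbbk f$, this lies in $\Sigma$ if and only if $\phi^{-|f|}(g)$ does. Now use (1).

(3) Let $c = \gcd(f,g)$. The ideal of $S$ generated by $f/c$ and $g/c$ has finite codimension. So, for $n \gg 0$, the space $c * A_n = cS_n$ is a homogeneous component of the subcomodule $f * A + g * A = fS + gS$. Lemma \ref{cancel} applies.
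\end{proof}

An \emph{atom} is a non-constant semi-invariant which is not divisible by a non-constant semi-invariant of lower degree. We do not distinguish between proportional atoms. By Proposition \ref{closure}, distinct atoms are coprime, $\phi$ permutes the atoms, and the semi-invariants are exactly the nonzero scalar multiples of products of atoms.

\subsection{The Field of Invariants}
Let $\cG = \{ f/g \mid f,g \in \Sigma \}$, and let $\cG_n$ be the set of its elements of degree $n$. Proposition \ref{closure} shows that $\cG \cap S = \Sigma$ and that $\cG$ is a group under $*$. For every $\xi \in \cG$ there is some $b \in \Sigma$ with $\xi * b \in \Sigma$. So $(\cG,*)$ is the group of right fractions of $(\Sigma,*)$, and $\chi$ extends to a homomorphism on $\cG$. Put
\begin{align*}
\cN = \ker \chi, \qquad K = (\cN \cap \cG_0) \cup \{0\}.
\end{align*}
The nonzero homogeneous elements of $A^H$ are those of $\cN \cap S$.

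\begin{lem} \label{fieldlem}
$K$ is a subfield of $L$ and $\phi(K) = K$. If $K \neq \Bbbk$, then $K^\times$ has finite index in $\cG_0$.
\end{lem}
\begin{proof}
Given nonzero $z, z' \in K$, choose $b \in \Sigma$ with $zb, z'b \in S$. Both products are semi-invariants with character $\chi(b)$. Their sum is zero or has the same property, so $z + z' \in K$. Hence $K$ is a field.

Next suppose that $z \in L \setminus \Bbbk$ and that $z$ and $z+1$ lie in $\cG_0$. For a suitable $b \in \Sigma$, the polynomials $b$, $zb$ and $zb + b$ are all semi-invariants. The first two are linearly independent, so they must have the same character, and $z \in K$. Thus $K \setminus \Bbbk$ consists exactly of the non-constant $z$ with $z, z+1 \in \cG_0$. This set is preserved by $\phi$.

Finally, semi-invariants with distinct characters are linearly independent over $\Bbbk$. Clearing denominators shows that elements of $\cG_0$ with distinct characters are linearly independent over $K$. So the index of $K^\times$ in $\cG_0$ is at most $[L:K]$, which is finite if $K \neq \Bbbk$.
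\end{proof}

When $K \neq \Bbbk$, L\"uroth's theorem shows that the inclusion $K \subseteq L$ corresponds to a map $\pi : Y \to X \cong \PP^1$. The atoms then describe its fibres.

\begin{prop} \label{fibres}
Suppose that $K \neq \Bbbk$. There is a bijection $x \mapsto f_x$ from the points of $X$ to the atoms, and there are positive integers $e_x$ and $N$, such that:
\begin{enumerate}
\item $\pi^*[x] = e_x \dv f_x$. In particular, the exponent of $f_x$ in an element of $K^\times$ is a multiple of $e_x$;
\item the polynomials $f_x^{e_x}$ all have degree $N$, and they span a two-dimensional space;
\item $\sum_{x} (1 - 1/e_x) < 2$.
\end{enumerate}
\end{prop}
\begin{proof}
For distinct $x, x' \in X$, choose $z \in K$ with divisor $[x] - [x']$. As $z \in \cG_0$, the fibre $\pi^{-1}(x)$ is a union of zero sets of atoms. Conversely, let $f$ and $g$ be distinct atoms. By Lemma \ref{fieldlem}, a positive power of $f^{|g|}/g^{|f|}$ lies in $K$, so the zero set of $f$ is a union of fibres. Since distinct atoms have disjoint zero sets, we obtain the bijection. Moreover, $z$ is a scalar multiple of a power of $f_x$ divided by a power of $f_{x'}$, which gives (1). For fixed $x'$, the functions $z$ lie in the two-dimensional space $H^0(X,[x'])$, which gives (2).

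For (3) we use the classical Jacobian argument. Let $J$ be the Jacobian determinant of a basis of the space in (2). It is nonzero because $\operatorname{char} \Bbbk = 0$, and it has degree $2N - d_1 - d_2$. Up to a scalar, $J$ does not depend on the basis, and any $f_x^{e_x}$ can be used as a basis vector. So $J$ is divisible by each of the pairwise coprime polynomials $f_x^{e_x - 1}$. Comparing degrees gives $\sum_x (N - N/e_x) < 2N$.
\end{proof}

\section{The Invariant Ring of a Hopf Coaction} \label{hopfsec}
\noindent If $\cN \subseteq \cG_0$, then $A^H = \Bbbk$. Otherwise the degrees of the elements of $\cN$ form a group $m\ZZ$ with $m \geqslant 1$. Fix $s \in \cN$ of degree $m$. Then
\begin{align} \label{AHform}
A^H = A \cap \bigoplus_{n \geqslant 0} K s^{*n}.
\end{align}
For $\xi \in \cG_0$ we have $s * \xi = \phi^m(\xi) * s$. Since $\chi(s) = 1$, it follows that
\begin{align} \label{key}
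\phi^m(\xi)/\xi \in K \qquad \text{for all } \xi \in \cG_0.
\end{align}
This relation is the source of the restrictions on $A^H$.

\begin{lem} \label{dimone}
If $K = \Bbbk$, then $A^H$ is $\Bbbk$ or a polynomial ring in one variable.
\end{lem}
\begin{proof}
We claim that $\phi^m$ fixes each atom $f$ up to a scalar. This is clear if $f$ is the only atom. If $g$ is another one, it follows from \eqref{key} with $\xi = f^{|g|}/g^{|f|}$. So $s^{*n}$ is a nonzero scalar multiple of $s^n$, and for $n \geqslant 1$ it is a polynomial if and only if $s$ is. Now use \eqref{AHform}.
\end{proof}

From now on suppose that $K \neq \Bbbk$, and use the notation of Proposition \ref{fibres}. Let $\tau$ be the restriction of $\phi$ to $K$, and put $\sigma = \tau^m$. Then $\phi(f_x) = f_{\tau x}$ up to a scalar, and so $e_{\tau x} = e_x$. After rescaling, we can write $s = \prod_x f_x^{a_x}$ with $a_x \in \ZZ$. Setting
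\begin{align*}
D = \sum_{x} \frac{a_x}{e_x} [x],
\end{align*}
we have $\dv s = \pi^* D$ and $m = N \deg D$. The points with $e_x > 1$ form a finite $\sigma$-stable set, so $(D,\sigma)$ is a pair.

\begin{prop} \label{typeprop}
The pair $(D,\sigma)$ is log terminal of type \emph{I} or \emph{II}.
\end{prop}
\begin{proof}
Let $W = \{ x \mid e_x > 1 \}$. By Proposition \ref{fibres} (3), $W$ has at most three elements. If $\sigma$ fixes each of them, then $D_n(x) \equiv nD(x) \bmod \ZZ$ for all $x$. So the pair is reduced with $p_x \mid e_x$, and it is log terminal of type I.

Suppose instead that $\sigma x \neq x$ for some $x \in W$. Applying \eqref{key} to $\xi = f_{\sigma x}/f_x$ gives
\begin{align*}
\frac{f_x \, f_{\sigma^2 x}}{f_{\sigma x}^2} \in K.
\end{align*}
The exponent of $f_{\sigma x}$ is $-2$, so $e_x = e_{\sigma x} = 2$ by Proposition \ref{fibres} (1). The exponent of $f_x$ must then be even, which forces $\sigma^2 x = x$. Thus $\sigma = \tau^m$ acts on $W$ as a transposition. Since $\tau$ also permutes $W$, comparing signs shows that \emph{$m$ is odd}.

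If $W$ has a third point $y$, then $\sigma$ fixes $y$, and we put $n = e_y$. We claim that $n$ is odd. By Proposition \ref{fibres} (2), there are nonzero scalars $\alpha, \beta$ with
\begin{align*}
f_y^n = \alpha^2 f_x^2 - \beta^2 f_{\sigma x}^2 = (\alpha f_x - \beta f_{\sigma x})(\alpha f_x + \beta f_{\sigma x}).
\end{align*}
The two factors are coprime, so each is an $n$th power in $S$. Hence $n$ divides their degree $N/2$. Every atom has degree $N$, $N/2$ or $N/n$. If $n$ were even, then all of these numbers would be even, and so would $m = |s|$. This proves the claim.

Finally, $N$ is even and $N \deg D = m$ is odd, so $\deg D$ has even denominator. Away from $x$ and $\sigma x$, the coefficients of $D$ have odd denominators, while $D(x), D(\sigma x) \in \frac{1}{2}\ZZ$. So exactly one of $D(x)$ and $D(\sigma x)$ is an integer. The pair is therefore reduced, with weight $2$ at $x$ and at $\sigma x$, and with odd weight at $y$ if this point is present. It has type II.
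\end{proof}

Combining \eqref{AHform}, Lemma \ref{dimone}, Proposition \ref{typeprop} and Lemma \ref{embedlem}, we obtain:

\begin{thm} \label{hopfthm}
Let a Hopf algebra $H$ act or coact on a two-dimensional AS regular algebra $A$. Then $A^H$ is isomorphic to $\Bbbk$, to $\Bbbk[x]$, or to $R(D,\sigma)$ for a log terminal pair of type \emph{I} or \emph{II}. In the last case, $A$ is a finitely generated $A^H$-module on both sides. \qed
\end{thm}

\section{Regular Algebras Attached to Log Terminal Pairs} \label{realsec}
\noindent We now reverse the construction. Together with Theorem \ref{hopfthm}, part (2) of the next result completes the proof of Theorem \ref{intromain}.

\begin{thm} \label{realise}
Let $(D,\sigma)$ be a log terminal pair.
\begin{enumerate}
\item $R(D,\sigma)$ is a graded subalgebra and bimodule direct summand of a two-dimensional AS regular algebra $B$, which is finitely generated over it on both sides.
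\item If $(D,\sigma)$ has type \emph{I} or \emph{II}, then $B$ can be chosen so that $R(D,\sigma) = B^G$ for a finite group $G \leqslant \Autgr(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We first choose degrees $d_1, d_2$, a Galois cover $\pi : Y \to X$ with group $\Gamma$, and an automorphism $\rho$ of $L$ extending $\sigma$. There are two cases.

\emph{Case (a): there are at most two weighted points, and $\sigma$ fixes them.} Choose a coordinate $z$ on $X$ such that they lie in $\{0,\infty\}$. Put $e = \gcd(p_0,p_\infty)$, $d_1 = p_\infty/e$ and $d_2 = p_0/e$, and define $\pi$ by $z = w^e$. If $e = 1$, take $\rho = \sigma$. If $e > 1$, then $\sigma$ rescales $z$, and we take $\rho$ to be a rescaling of $w$.

\emph{Case (b): all other pairs.} The weights are $(p,p)$ or a triple satisfying \eqref{lt}. Put $d_1 = d_2 = 1$, and let $\pi$ be the quotient by the finite subgroup of $\operatorname{PGL}(2,\Bbbk)$ whose ramification index over each $x$ is $p_x$. This is the universal cover of the orbifold $(X,(p_x))$. Since $\sigma$ preserves the weights, it extends to an automorphism $\rho$ of $L$.

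In both cases $\pi^* D$ has coefficients in $\frac{1}{d_2}\ZZ$ at $0$, in $\frac{1}{d_1}\ZZ$ at $\infty$, and in $\ZZ$ elsewhere. So $\pi^* D = \dv s$ for some $s \in Q_m$ with $m \geqslant 1$. Every element of $\operatorname{PGL}(2,\Bbbk)$ has an $m$th root with the same fixed points; let $\theta$ be such a root of $\rho$. The image of $\Autgr(S)$ in $\operatorname{Aut} L$ consists of the automorphisms which fix $0$ if $d_2 > 1$ and fix $\infty$ if $d_1 > 1$. So $\theta$ is induced by some $\phi \in \Autgr(S)$. Put $B = S^\phi$. By Lemma \ref{embedlem},
\begin{align*}
R = B \cap \bigoplus_{n \geqslant 0} K s^{*n} \cong R(D,\sigma),
\end{align*}
and $B$ is finitely generated over $R$ on both sides.

The Veronese subring $B^{(m)} = B \cap \bigoplus_n L s^{*n}$ is an $R$-bimodule summand of $B$. The divisor $\dv s^{*n} = \pi^* D_n$ is $\Gamma$-invariant, so
\begin{align*}
y s^{*n} \longmapsto \frac{1}{|\Gamma|} \sum_{\gamma \in \Gamma} \gamma(y) \, s^{*n} \qquad (y \in L)
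\end{align*}
is a projection of $B^{(m)}$ onto $R$. It is a bimodule map because the trace of $L/K$ is $K$-linear and commutes with $\rho$.

(2) We first arrange that $\theta$ commutes with $\Gamma$. In case (a), either $\Gamma$ is trivial, or both $\Gamma$ and $\theta$ consist of rescalings of $w$. If the pair has type I and three weighted points, then $\sigma = 1$ and we take $\rho = \theta = 1$.

If the pair has type II, then $\sigma$ swaps two points and so is an involution. Choose $z$ such that $\sigma(z) = -z$, the swapped points are $\pm 2$, and the weight $n$ is at $\infty$. We can then take
\begin{align*}
z = w^n + w^{-n}, \qquad \Gamma = \langle w \mapsto \omega_n w, \ w \mapsto w^{-1} \rangle, \qquad \rho(w) = -w,
\end{align*}
where $\omega_n$ is a primitive $n$th root of unity. Here $\rho$ extends $\sigma$ because $n$ is odd, and it commutes with $\Gamma$. Since $\deg D \in \frac{1}{2} + \frac{1}{n}\ZZ$, the integer $m = 2n \deg D$ is odd, and we may take $\theta = \rho$.

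Let $G$ be the group of those automorphisms of $(Q,*)$ which fix $s$ and have the form $f \mapsto \lambda_{|f|} \widetilde{\gamma}(f)$, where the $\lambda_i$ are nonzero scalars and $\widetilde{\gamma} \in \Autgr(S)$ induces an element $\gamma$ of $\Gamma$. These automorphisms preserve $B$. Restriction to $L$ gives a homomorphism $G \to \Gamma$, which we claim is surjective.

Lift $\gamma \in \Gamma$ to $\widetilde{\gamma} \in \Autgr(S)$. The kernel of $\Autgr(S) \to \operatorname{Aut} L$ consists of the maps $f \mapsto c^{|f|} f$. Since $\gamma$ commutes with $\theta$, there is therefore a scalar $c$ with $\widetilde{\gamma}\phi(f) = c^{|f|} \phi\widetilde{\gamma}(f)$. It follows that $\widetilde{\gamma}(f * g) = c^{|f||g|} \, \widetilde{\gamma}(f) * \widetilde{\gamma}(g)$, and so
\begin{align*}
f \longmapsto \lambda^{|f|} \, c^{-|f|(|f|-1)/2} \, \widetilde{\gamma}(f)
\end{align*}
is an automorphism of $(Q,*)$ for each $\lambda \in \Bbbk^\times$. As $\dv s$ is $\Gamma$-invariant, $\widetilde{\gamma}(s)$ is a multiple of $s$, and this automorphism fixes $s$ for a suitable $\lambda$. This proves the claim.

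The kernel of $G \to \Gamma$ consists of the maps $f \mapsto \lambda^{|f|} f$ with $\lambda^m = 1$. Hence $G$ is finite, and $B^G = (B^{(m)})^\Gamma = R$.
\end{proof}

\begin{rem} \label{crawfordrem}
A pair of type II has degree $k/2n$ for coprime odd integers $n$ and $k$, and is determined up to equivalence by this degree. For such $n$ and $k$, consider the group $G_{n,k}$ of \cite{crawford}, acting on $\Bbbk_{-1}[u,v]$. It acts on $L$ through the dihedral group of order $2n$, with kernel the scalars of order dividing $k$. By Hilbert's Theorem 90, the construction of Section \ref{hopfsec} then has $m = k$. So $\deg D = k/2n$, and $\sigma$ swaps the two branch points of order $2$. The rings of type II are therefore exactly the rings $\Bbbk_{-1}[u,v]^{G_{n,k}}$ with $n$ and $k$ odd.
\end{rem}

\section{Domains of Finite Cohen-Macaulay Type} \label{cmsec}
\noindent A noetherian connected graded algebra $R$ is \emph{AS Cohen-Macaulay of dimension $2$} if it has a balanced dualising complex and its local cohomology $H^i_\fm(R)$ vanishes for $i \neq 2$. A finitely generated graded module $M$ is then \emph{maximal Cohen-Macaulay} (MCM) if $H^0_\fm(M) = H^1_\fm(M) = 0$. The functor $M \mapsto H^2_\fm(M)^*$ is a duality between right and left MCM modules \cite{mori}. We say that $R$ has \emph{finite Cohen-Macaulay type} if, up to shift and isomorphism, it has only finitely many indecomposable MCM modules.

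Let $\cC = \qgr R$ be the category of finitely generated graded right modules modulo finite dimensional ones, and let $\cR$ be the image of $R$. The MCM modules form a full subcategory of $\cC$. Any subobject of a free module $F$ is represented by its saturation in $F$, which is MCM.

\subsection{The Classification}
Algebras of finite Cohen-Macaulay type are graded isolated singularities by \cite{jorgensen,ueyama}. We include a proof of the precise statement we need.

\begin{lem} \label{hereditary}
If $R$ is AS Cohen-Macaulay of dimension $2$ and has finite Cohen-Macaulay type, then $\cC$ is hereditary.
\end{lem}
\begin{proof}
Let $M_1, \dots, M_r$ be the indecomposable MCM modules with lowest degree $0$. Suppose that each is generated by at most $\nu$ elements, of degrees at most $c$. Consider an extension of graded modules
\begin{align*}
0 \to M_j[n] \to E \to M_i \to 0.
\end{align*}
Then $E$ is a direct sum of at most $2\nu$ modules $M_l[-a]$. The corresponding intervals $[a,a+c]$ contain at most $2\nu(c+1)$ integers. So, for large $n$, they all avoid some integer $e$ with $c - n < e < 0$. Write $E = E' \oplus E''$, where $E'$ is generated in degrees less than $e$ and $E''$ lives in degrees greater than $e$. Looking at generators shows that $E' \subseteq M_j[n]$ and $M_j[n] \subseteq E'$. Hence the extension splits.

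Syzygies of MCM modules are MCM, so $\Ext^i(M,M'[n]) = 0$ for MCM modules $M$ and $M'$, for $i = 1,2$ and $n \gg 0$. For large $n$, these groups are the same whether computed in graded modules or in $\cC$ \cite[Corollary 7.3]{az}. Any $V \in \cC$ is a quotient of a free module by an MCM module, so $\Ext^1_\cC(M_i, V[n]) = 0$ for all $i$ and all $n \gg 0$.

Now let $U, V \in \cC$. For any $n$, there is an exact sequence $0 \to Z \to F \to U \to 0$ in $\cC$, where $F$ is free with generators in degrees at least $n$. Then $Z$ is a sum of modules $M_i[-a]$ with $a \geqslant n$, so $\Ext^1_\cC(Z,V) = 0$ if $n$ is large. Also $\Ext^2_\cC(F,V) = 0$, because $H^3_\fm = 0$. Thus $\Ext^2_\cC(U,V) = 0$.
\end{proof}

We will use the following results. A \emph{weighted curve} $\XX$ is a smooth projective curve together with positive integer weights $p_x$, almost all equal to $1$; see \cite{gl,rvdb}. Its line bundles are the sheaves $\cO(E)$ with $p_x E(x) \in \ZZ$ for all $x$, and $\Hom(\cO(E),\cO(E')) = H^0(\lfloor E' - E \rfloor)$. There are $p_x$ simple sheaves at $x$. The one which is a quotient of $\cO(E)$ is determined by $E(x) + \ZZ$.
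\begin{itemize}
\item[(F1)] Let $R$ be noetherian and connected graded with a balanced dualising complex, and suppose that $\qgr R$ is connected and hereditary. Then $\qgr R$ is saturated \cite[Theorem 4.3.4]{bvdb}. By \cite[Theorem C]{rvdb}, it is therefore equivalent either to the modules over a finite dimensional algebra, or to the coherent modules over a hereditary order on a smooth projective curve. In the latter case it is $\coh \XX$ for a weighted curve $\XX$.
\item[(F2)] If $\XX$ has genus $0$ and its weights do not satisfy \eqref{lt}, then $\XX$ has indecomposable vector bundles of arbitrarily large rank \cite{cb}.
\item[(F3)] If $\XX$ has genus $0$, then every $\Bbbk$-linear autoequivalence of $\coh \XX$ is induced by a weight-preserving automorphism of $\PP^1$, followed by a twist by a line bundle \cite{lm}.
\end{itemize}

\begin{thm} \label{cmthm}
Conditions \emph{(1)}, \emph{(2)} and \emph{(3)} of Theorem \ref{introclass} are equivalent.
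\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2). The objects $\cR[n]$ are indecomposable and generate $\cC$, and $R_j \neq 0$ for $j \gg 0$, so $\cC$ is connected. If $0 \neq a \in R_j$ with $j > 0$, then $R/aR$ is infinite dimensional, because $H^0_\fm(R) = H^1_\fm(R) = 0$. So $a$ gives proper inclusions $\cR[n] \subset \cR[n+j]$, and $\cR$ has infinite length. By Lemma \ref{hereditary} and (F1), $\cC \simeq \coh \XX$ for a weighted curve $\XX$. The object $\cR$ is indecomposable of infinite length, so it is a vector bundle. It is uniform because $R$ is a noetherian domain, so it has rank one, and we may assume that $\cR = \cO$.

The inclusions above show that $\deg \cR[n] \to \pm\infty$ as $n \to \pm\infty$. Hence every vector bundle embeds in a sum of shifts of $\cR$, and so comes from an MCM module. By (1), the indecomposable vector bundles form finitely many orbits under the shift.

Any line bundle $\mathcal{L}$ satisfies $\cR[-j] \subseteq \mathcal{L} \subseteq \cR[j]$ for some $j$, so $\deg \mathcal{L}[n] \to \pm\infty$ as well. There are therefore only finitely many line bundles of degree $0$, and $\XX$ has genus $0$. The shift preserves rank, so the weights of $\XX$ satisfy \eqref{lt} by (F2).

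By (F3), the functor $[-1]$ has the form $\cO(E) \mapsto \cO(\sigma E - D)$, acting on morphisms by $\sigma$. Thus $\cR[-n] = \cO(-D_n)$, the degree of $D$ is positive, and
\begin{align*}
R = \bigoplus_{n \geqslant 0} \Hom_\cC(\cR[-n],\cR) \cong R(D,\sigma).
\end{align*}
Every simple sheaf is a quotient of $\cR[-n]$ for some $n \geqslant 0$. So the classes $D_n(x) + \ZZ$ fill out $\frac{1}{p_x}\ZZ/\ZZ$. The pair $(D,\sigma)$ is therefore reduced with the same weights as $\XX$, and it is log terminal.

(2) $\Rightarrow$ (3). This is Theorem \ref{realise} (1).

(3) $\Rightarrow$ (1). Let $B \supseteq R$ be as in (3). Then $R$ is noetherian, since it is a bimodule summand of $B$. Local cohomology of a $B$-module is the same over $R$ as over $B$ \cite[Section 8]{az}. Every finitely generated graded right $R$-module $M$ is a summand of $M \otimes_R B$, so $H^i_\fm(M)$ is a summand of $H^i_\fm(M \otimes_R B)$. It is therefore zero for $i > 2$, and zero in large degrees for every $i$. The same holds on the left, so $R$ has a balanced dualising complex by \cite[Theorem 6.3]{vdb}. Taking $M = R$ shows that $R$ is AS Cohen-Macaulay of dimension $2$.

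By local duality, $H^2_\fm(M)^*$ is a summand of
\begin{align*}
H^2_\fm(M \otimes_R B)^* \cong \Hom_B(M \otimes_R B, \omega_B),
\end{align*}
where the canonical bimodule $\omega_B$ is free of rank one on each side. This is the kernel of a map between finitely generated free left $B$-modules, so it is free, as $B$ has global dimension $2$. Every MCM left $R$-module has the form $H^2_\fm(M)^*$. So the indecomposable ones are shifts of summands of ${}_R B$, and by the Krull-Schmidt theorem there are finitely many up to shift.
\end{proof}

The remaining assertions of Theorem \ref{introclass} follow from Proposition \ref{isoprop} and Theorems \ref{hopfthm} and \ref{realise}.

\begin{example} \label{typeIIIex}
Let $D = \frac{1}{2}[0] + \frac{1}{2}[\infty]$ and $\sigma(z) = z^{-1}$. This pair has weights $(2,2)$. It has type III, because $D$ is integral at neither weighted point. Setting $a = zt^2$, $b = z^{-1}t^2$ and $c = t$ gives
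\begin{align*}
R(D,\sigma) \cong \frac{\Bbbk \langle a,b,c \rangle}{\langle ab - ba, \ ca - bc, \ cb - ac, \ ab - c^4 \rangle}.
\end{align*}
This is the Zhang twist of the Kleinian singularity of type $\mathbb{A}_3$ by the automorphism which swaps $a$ and $b$. It is a domain of finite Cohen-Macaulay type. However, as a graded algebra it is not the invariant ring of any Hopf action or coaction on a two-dimensional AS regular algebra.
\end{example}

\subsection{Factors of AS Regular Algebras}

\begin{cor} \label{factorcor}
Let a Hopf algebra $H$ act or coact on a two-dimensional AS regular algebra $A$. Then $A^H$ is a graded factor of a noetherian AS regular algebra. Unless it is $\Bbbk$ or $\Bbbk[x]$, it is AS Cohen-Macaulay of dimension $2$ and has finite Cohen-Macaulay type.
\end{cor}
\begin{proof}
By Theorem \ref{hopfthm}, we may assume that $A^H = R = R(D,\sigma)$ for a pair of type I or II. The second statement then follows from Theorem \ref{cmthm}.

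Suppose that the pair has type I. By a linear equivalence, we can move the integral part of $D$ to a fixed point of $\sigma$, so that $\sigma D = D$. Then $R$ is the Zhang twist of the finitely generated commutative ring $R(D,1)$ by the automorphism $zt^n \mapsto \sigma(z)t^n$. Choose a finite dimensional graded space of generators which is stable under this automorphism. The corresponding twist of the polynomial ring on this space maps onto $R$, and it is noetherian and AS regular by \cite{zhang}.

Suppose that the pair has type II, so that $\sigma^2 = 1$. For a suitable even $n$, the divisor $D_n$ is the pullback of an integral divisor on $X/\langle \sigma \rangle \cong \PP^1$. Two sections of this divisor with no common zero give central elements $f,g \in R_n$. As their zero divisors are disjoint, $ag \in Rf$ implies that $a \in Rf$, so they form a regular sequence. Since $\dim R_j$ grows linearly, $R/\langle f,g \rangle$ is finite dimensional. Thus $R$ is free over $P = \Bbbk[f,g]$, with a basis $b_0 = 1, b_1, \dots, b_r$ in which $b_1, \dots, b_r$ are homogeneous of positive degree.

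Regard $R$ as a Lie algebra over $P$ under the commutator. Let $U$ be its enveloping algebra over $P$, and put $C = U/\langle b_0 - 1_U \rangle$. Then $C$ is connected graded and maps onto $R$. By the Poincar\'e-Birkhoff-Witt theorem, $C$ has a filtration whose associated graded ring is the polynomial ring $P[b_1, \dots, b_r]$. So $C$ is noetherian and Auslander regular of finite GK dimension, and it is AS regular by \cite[Theorem 6.3]{levasseur}.
\end{proof}

\end{document}
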